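\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathrm X}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\newcommand{\Sp}{\mathscr S}
\newcommand{\M}{\mathcal M}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\dzt}{\,\frac{dz\,dt}{t}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Approximation numbers of Riesz transform commutators]
{Approximation numbers of Riesz transform commutators on stratified Lie groups}
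\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a stratified Lie group of homogeneous dimension $Q\ge2$, and let $R_j$ be a Riesz transform of its sub-Laplacian. Chen, Duong, Li and Wu proved that $[b,R_j]$ is compact on $L^p_w(\G)$, $w\in A_p$, exactly when $b\in\VMO(\G)$. We determine every approximation number of this commutator, up to constants independent of the symbol and of the index. For $1<p<\infty$ and any two $A_p$ weights, the $n$-th approximation number is comparable to the $n$-th largest weighted mean oscillation of $b$. For one weight it is also comparable to the infimum of $\|b-\phi\|_{\BMO}+n^{-1/Q}\|\nabla\phi\|_{L^Q}$ over $\phi\in C_0^\infty(\G)$, and we describe all rates of decay that can occur.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The commutator $[b,T]f=bTf-T(bf)$ of a singular integral $T$ turns the oscillation of the function $b$ into properties of an operator. When $T$ is a Euclidean Riesz transform, boundedness on $L^p$ corresponds to $b\in\BMO$, by Coifman, Rochberg and Weiss \cite{CRW}, and compactness corresponds to $b\in\VMO$, by Uchiyama \cite{U}. Here $\VMO$ is the closure of $C_0^\infty$ in $\BMO$.

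Consider now a stratified Lie group $\G$ of homogeneous dimension $Q$, with horizontal gradient $\nabla=(\X_1,\dots,\X_{n_1})$, sub-Laplacian $\Delta=\sum_j\X_j^2$ and Riesz transforms $R_j=\X_j(-\Delta)^{-1/2}$. Boundedness of $[b,R_j]$ was characterised in \cite{DLLW,DLLWW}. Chen, Duong, Li and Wu then settled compactness.

\smallskip
\noindent{\bf Theorem A} (\cite{CDLW}, Theorem 1.2){\bf.}
{\it For $1<p<\infty$ and $w\in A_p(\G)$, the locally integrable symbols $b$ for which $[b,R_j]$ is compact on $L^p_w(\G)$ are exactly the elements of $\VMO(\G)$.}
\smallskip

This result has since been developed in two directions. The first concerns operators $L^p_\mu\to L^p_\lambda$ with two $A_p$ weights. Compactness in that setting was treated in \cite{LL,HOS} on Euclidean spaces and in \cite{CLLV} on spaces of homogeneous type. Li, Liang, Shen and Wick \cite{LLSW} estimated the essential norm on Euclidean spaces, even for matrix weights.

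The second direction asks how compact the commutator is. This is measured by the approximation numbers
\[
a_n(T)=\inf\{\|T-F\|:\operatorname{rank}F<n\},\qquad n\ge1,
\]
which on a Hilbert space are the singular values. The Euclidean theory of Schatten class commutators is due to Janson and Wolff \cite{JW}, Rochberg and Semmes \cite{RS}, and Connes, Sullivan and Teleman \cite{CST}. It was carried over to stratified groups by Li, Xiong and Yang \cite{LXY}, and to metric spaces and $L^2_w$ by Hyt\"onen \cite{H1,H2}. Euclidean two weight versions are in \cite{LLWW,LLSW}. These results concern $p=2$, and they compare a Lorentz norm of the sequence $(a_n)$ with a norm of $b$. Recently Hyt\"onen \cite{H3} proved, again on Hilbert spaces, that if $n^{1/Q}a_n$ is bounded, then its upper and lower limits are both comparable to $\|\nabla b\|_{L^Q}$.

Our aim is to determine each single number $a_n$, for every symbol, every $1<p<\infty$ and every pair of $A_p$ weights. Let $\D$ be a finite union of adjacent dyadic systems on $\G$ (see Section \ref{S2}). For a weight $\nu$ put
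\begin{gather*}
\omega_I=\omega_I(b,\nu)=\frac1{\nu(I)}\int_I|b-b_I|,\qquad I\in\D,\\
\omega_n^*=\omega_n^*(b,\nu)=\inf\big\{\eps\ge0:\#\{I\in\D:\omega_I>\eps\}<n\big\}.
\end{gather*}
Thus $(\omega_n^*)$ is the non-increasing rearrangement of $(\omega_I)$. For an unbounded commutator we set $a_n=\infty$.

\begin{theorem}\label{thm1}
Suppose that $Q\ge2$, $1\le j\le n_1$, $1<p<\infty$ and $\mu,\lambda\in A_p(\G)$, and put $\nu=\mu^{1/p}\lambda^{-1/p}$. Then for every complex-valued $b\in L^1_{loc}(\G)$ and every $n\ge1$,
\[
a_n\big([b,R_j]:L^p_\mu(\G)\to L^p_\lambda(\G)\big)\approx\omega_n^*(b,\nu).
\]
The implicit constants are independent of $b$ and $n$.
\end{theorem}

When the two weights agree, the cubes can be eliminated. Define
\[
\mathcal K_n(b)=\inf_{\phi\in C_0^\infty(\G)}\Big(\|b-\phi\|_{\BMO(\G)}+n^{-1/Q}\|\nabla\phi\|_{L^Q(\G)}\Big).
\]

\begin{theorem}\label{thm2}
Suppose that $Q\ge2$, $1\le j\le n_1$, $1<p<\infty$ and $w\in A_p(\G)$. Then, uniformly in $b\in L^1_{loc}(\G)$ and $n\ge1$,
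\[
a_n\big([b,R_j]:L^p_w(\G)\to L^p_w(\G)\big)\approx\mathcal K_n(b).
\]
\end{theorem}

The case $n=1$ is the $\BMO$ characterisation of boundedness, and Theorem A is recovered as $n\to\infty$. More precisely, we have the following.

\begin{corollary}\label{cor}
Write $a_n(b)$ for the approximation numbers in Theorem \ref{thm2}.

{\rm(i)} The distance from $[b,R_j]$ to the compact operators on $L^p_w(\G)$ is comparable to the distance in $\BMO(\G)$ from $b$ to $\VMO(\G)$.

{\rm(ii)} If $k\le n$, then $k^{1/Q}a_k(b)\lesssim n^{1/Q}a_n(b)$. Moreover,
\[
\liminf_{n\to\infty}n^{1/Q}a_n(b)\approx\sup_{n\ge1}n^{1/Q}a_n(b)\approx\|\nabla b\|_{L^Q(\G)},
\]
where the last quantity is $\infty$ if the distribution $\nabla b$ is not in $L^Q$.

{\rm(iii)} If $\sigma_n>0$ is non-increasing and $n^{1/Q}\sigma_n$ is non-decreasing, then there is a bounded smooth $b$ with $a_n(b)\approx\sigma_n$ for all $n\ge1$.
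\end{corollary}

Parts (ii) and (iii) describe, up to constants, all sequences $(a_n(b))$. To the best of our knowledge, Theorems \ref{thm1} and \ref{thm2} are new even on unweighted $L^2$ of a Euclidean space. Applying any Lorentz quasi-norm to both sides of Theorem \ref{thm1} gives a Schatten--Lorentz criterion, now for all $p$ and two weights. We do not treat the more general kernels and spaces of \cite{H1,H2,H3}, or matrix weights. The condition $Q\ge2$ excludes only $\G=\mathbb R$. There both theorems fail, because bounded rational symbols give commutators of finite rank.

The main new step is Proposition \ref{growth}, which says that $\omega_n^*$ is always comparable to the mean of $\omega_1^*,\dots,\omega_n^*$. It therefore suffices to prove estimates for the commutator in an averaged form. For these we adapt the Fourier expansions and Carleson sums of Rochberg and Semmes \cite{RS}, and the sparse bounds and median method of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR1,LOR2}. A trace estimate on sparse families replaces the Hilbert space arguments.

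Section \ref{S2} collects the preliminaries, and Section \ref{S3} studies the sequence $(\omega_n^*)$. The main results are proved in Section \ref{S4}. The equivalence $\omega_n^*(b,1)\approx\mathcal K_n(b)$, which involves no commutators, is proved in the appendix.

\medskip
{\bf Notation:} We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Unless stated otherwise, $C$ depends only on $p$, the $A_p$ constants of the weights, and $\G$ with the choices fixed in Section \ref{S2}. The conjugate exponent of $s$ is $s'$. We put
\[
\pr fg=\int fg,\qquad h_E=\frac1{|E|}\int_Eh,\qquad \|h\|_{s,E}=\Big(\frac1{|E|}\int_E|h|^s\Big)^{1/s},
\]
and $\M_sh=(\M|h|^s)^{1/s}$, where $\M$ is the Hardy--Littlewood maximal operator.

\section{Preliminaries on stratified Lie groups}\label{S2}

We refer to \cite{FS,VSC} for background. Denote by $0$ the identity of $\G$, by $\delta_t$ the dilations, and by $d$ the Carnot--Carath\'eodory metric. This metric is geodesic, left-invariant and homogeneous. Haar measure is bi-invariant, and $|B(x,t)|=ct^Q$. Smooth functions satisfy $|h(x)-h(y)|\le\|\nabla h\|_\infty d(x,y)$. If $h$ and $\nabla h$ are locally integrable, then the Poincar\'e inequality \cite{J} gives
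\begin{equation}\label{poin}
\|h-h_B\|_{1,B}\lesssim t\|\nabla h\|_{1,3B},\qquad B=B(x,t).
\end{equation}
As usual, $\|h\|_{\BMO}=\sup_B\|h-h_B\|_{1,B}$.

By Hyt\"onen and Kairema \cite{HK}, for a sufficiently small $\varrho>0$ there are finitely many dyadic systems with the following properties. Each system is a sequence, indexed by $k\in\mathbb Z$, of successively finer countable Borel partitions of $\G$. A cube $I$ of the $k$-th partition has side length $\ell(I)=\varrho^k$, and
\[
B(z_I,c_1\ell(I))\subset I\subset B_I:=B(z_I,C_1\ell(I)).
\]
Every ball of radius $t$ lies in a cube $I$ of one of the systems with $\ell(I)\le C_0t$. Since $\varrho$ is small, a child $J$ of $I$ satisfies $|I|\lesssim|J|\le|I|/2$. We let $\D$ be the disjoint union of these systems. For cubes, the notation $J\subseteq I$ includes the requirement that they belong to the same system.

A weight $w$ belongs to $A_p(\G)$ if $\sup_Bw_B\big((w^{1-p'})_B\big)^{p-1}<\infty$. Given $\mu,\lambda\in A_p(\G)$, set
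\[
u=\mu^{1/p},\qquad v=\lambda^{1/p},\qquad \nu=u/v.
\]
The norm of $L^p_\mu$ is $\|fu\|_p$, and the norm of the dual of $L^p_\lambda$ is $\|g/v\|_{p'}$. The weights $\mu,\lambda,\mu^{1-p'},\lambda^{1-p'}$ satisfy reverse H\"older inequalities. Hence there is $\kappa>1$ such that, with
\[
q=\kappa p,\qquad r=\kappa p',
\]
we have $\|h\|_{\kappa q,E}\|h^{-1}\|_{\kappa r,E}\lesssim1$ for $h\in\{u,v\}$ and every ball or cube $E$. Since $1\le h_E(h^{-1})_E$, it follows that
\begin{equation}\label{w1}
\|h\|_{s,E}\approx h_E\quad(1\le s\le\kappa q),\qquad
\|h^{-1}\|_{s,E}\approx1/h_E\quad(1\le s\le\kappa r).
\end{equation}
In particular, $h_E\approx h_{E'}$ when $E\subset E'$ are balls or cubes of comparable measure. Note that $r'<p$, $q'<p'$ and $1/q+1/r=1/\kappa$. H\"older's inequality gives $\|\nu\|_{\kappa,E}\lesssim u_E/v_E$ and $\|\nu^{-1}\|_{\kappa,E}\lesssim v_E/u_E$, so
\begin{equation}\label{w2}
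\nu_E\approx\|\nu\|_{\kappa,E}\approx u_E/v_E.
\end{equation}

Off the support of $f$ we have $R_jf(x)=\int K_j(y^{-1}x)f(y)\,dy$. The kernel $K_j$ is real, smooth away from $0$ and homogeneous of degree $-Q$. It is not identically zero, by \cite[Lemma 3.1]{DLLW}. We need only the following weak form of the kernel lower bounds in \cite{DLLW,DLLWW,CDLW}.

\begin{lemma}\label{comp}
There is $A\ge3$ such that every ball $B=B(z,t)$ has a companion ball $\widetilde B\subset2AB$ of radius $t$, at positive distance from $B$, with the following property. For $x\in B$ and $y\in\widetilde B$, the value $K_j(y^{-1}x)$ has a fixed sign and $|K_j(y^{-1}x)|\gtrsim t^{-Q}$.
\end{lemma}

\begin{proof}
Choose $g_0$ with $d(g_0,0)=1$ and $K_j(g_0)\ne0$. Choose $A\ge3$ so that $K_j(\eta^{-1}g_0\xi)/K_j(g_0)\ge1/2$ for $\xi,\eta\in B(0,1/A)$. Let $\widetilde B=B(z\delta_{At}(g_0^{-1}),t)$. Then $y^{-1}x=\delta_{At}(\eta^{-1}g_0\xi)$ for some such $\xi,\eta$, and homogeneity gives the claim.
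\end{proof}

We next decompose $R_j$. Put $L=-\Delta$, and for a function $k$ write $k_{z,t}(x)=t^{-Q}k(\delta_{1/t}(z^{-1}x))$. Let $F$ be a real even Schwartz function with $\operatorname{supp}\widehat F\subset(-1,1)$. Hulanicki's theorem \cite{Hu} and finite propagation speed \cite{Me} give
\[
F(t\sqrt L)h(x)=\int h(z)k_{z,t}(x)\,dz=\pr h{k_{x,t}},
\]
where $k\in C_0^\infty(B(0,1))$ is real and $\int k=F(0)$.

Fix a real even $\Phi$ with $\widehat\Phi\in C_0^\infty(-\frac12,\frac12)$ and $\int_0^\infty s^3\Phi(s)^2ds=1$. The preceding statement applies to $\Phi$ and to
\[
\Psi(s)=s^2\Phi(s),\qquad\Theta(s)=\int_s^\infty\sigma^3\Phi(\sigma)^2d\sigma.
\]
Let $k_\Phi$ and $\psi$ be the kernels of $\Phi(\sqrt L)$ and $\Psi(\sqrt L)$. Put $c_\Phi=\int_0^\infty s^2\Phi(s)^2ds$ and $\zeta=c_\Phi^{-1}\X_jk_\Phi$. Then $\psi,\zeta\in C_0^\infty(B(0,1))$ have integral zero, and
\[
c_\Phi\int h(z)\zeta_{z,t}\,dz=t\X_j\Phi(t\sqrt L)h=R_j\,t\sqrt L\,\Phi(t\sqrt L)h.
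\]
As $R_j$ is bounded on $L^2$, the spectral theorem yields, for $h\in L^2$,
\begin{gather}
R_jh=\int_0^\infty\!\!\int_\G\pr h{\psi_{z,t}}\zeta_{z,t}\dzt,\label{rep}\\
\int_0^\infty\!\!\int_\G\big(|\pr h{\psi_{z,t}}|^2+|\pr h{\zeta_{z,t}}|^2\big)\dzt\lesssim\|h\|_2^2.\label{sq}
\end{gather}
The operators $P_t=\Theta(t\sqrt L)$ form an approximate identity, and $-t\partial_tP_t=\Psi(t\sqrt L)^2$. Since the kernels have compact support, every $h\in L^1_{loc}$ satisfies
\begin{equation}\label{cal}
P_{t_0}h-P_{t_1}h=\int_{t_0}^{t_1}\!\!\int_\G\pr h{\psi_{z,t}}\psi_{z,t}\dzt,\qquad0<t_0<t_1<\infty.
\end{equation}

Enumerate $\D$, and assign each $(z,t)\in\G\times(0,\infty)$ to the first cube $I$ with $B(z,t)\subset I$ and $\ell(I)\le C_0t$. This gives a Borel partition $\{W_I\}_{I\in\D}$ of $\G\times(0,\infty)$ such that
\begin{equation}\label{WI}
(z,t)\in W_I\quad\Longrightarrow\quad B(z,t)\subset I,\qquad \ell(I)/C_0\le t\le C_1\ell(I).
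\end{equation}

For $b\in L^1_{loc}$, the commutator is defined through the form
\[
\Lambda(f,g)=\int b\,(g\,R_jf-f\,R_j^*g),\qquad f,g\in C_0^\infty(\G).
\]
We call it bounded if $\Lambda(f,g)=\pr{Tf}g$ for a bounded $T:L^p_\mu\to L^p_\lambda$, and then $[b,R_j]$ means $T$. In that case mollification and dominated convergence give
\begin{equation}\label{off}
\pr{Tf}g=\iint(b(x)-b(y))K_j(y^{-1}x)f(y)g(x)\,dy\,dx
\end{equation}
for bounded $f,g$ with disjoint compact supports.

If $h\in C_0^\infty$, then $|\pr h{\psi_{z,t}}|+|\pr h{\zeta_{z,t}}|\le C_h\min(t,t^{-Q})$. So \eqref{rep} and its adjoint version converge absolutely and uniformly for such $h$. Consequently $\Lambda=\sum_{I\in\D}\Lambda_I$ on $C_0^\infty\times C_0^\infty$, with absolute convergence, where
\begin{equation}\label{LI}
\Lambda_I(f,g)=\iint_{W_I}\big(\pr f{\psi_{z,t}}\pr{bg}{\zeta_{z,t}}-\pr{bf}{\psi_{z,t}}\pr g{\zeta_{z,t}}\big)\dzt.
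\end{equation}
Each $\Lambda_I$ is unchanged when a constant is subtracted from $b$.

\section{Growth of the sums of mean oscillations}\label{S3}

Throughout this section we assume that $\omega_1^*=\sup_I\omega_I<\infty$. Put
\begin{equation}\label{Om}
\Omega(n)=\sum_{k=1}^n\omega_k^*=\sup_{\#\F\le n}\sum_{I\in\F}\omega_I=n\omega_n^*+\sum_{I\in\D}(\omega_I-\omega_n^*)_+ .
\end{equation}
Then $\Omega(n)$ is non-decreasing and $\Omega(n)/n$ is non-increasing. We also use the stronger oscillations
\[
\tom_I=\|(b-b_I)v\|_{q,I}\|u^{-1}\|_{r,I}+\|v\|_{q,I}\|(b-b_I)u^{-1}\|_{r,I},
\]
and we set $\tOm(n)=\sup_{\#\F\le n}\sum_{I\in\F}\tom_I$. By H\"older's inequality, \eqref{w1} and \eqref{w2},
\begin{equation}\label{kap}
\|b-b_I\|_{\kappa,I}\le\|(b-b_I)v\|_{q,I}\|v^{-1}\|_{r,I}\lesssim\nu_I\tom_I.
\end{equation}

For $n=1$ the next lemma is a weighted John--Nirenberg inequality. The pointwise bound in its proof is as in \cite{LOR1}.

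\begin{lemma}\label{JN}
For all $n\ge1$ we have $\tOm(n)\lesssim\Omega(n)$.
\end{lemma}

\begin{proof}
Fix $I\in\D$ and put $\Sp_0=\{I\}$. Let $\Sp_{k+1}$ consist of the maximal cubes $J'\subseteq J$, for $J\in\Sp_k$, with $\|b-b_J\|_{1,J'}>2\|b-b_J\|_{1,J}$. The cubes of $\Sp_k$ are disjoint and have total measure at most $2^{-k}|I|$. By maximality, $|b_{J'}-b_J|\lesssim\|b-b_J\|_{1,J}=\omega_J\nu_J$. Also $|b-b_J|\le2\omega_J\nu_J$ a.e.\ on the part of $J$ outside the cubes $J'$. Hence
\begin{equation}\label{pt}
|b-b_I|\lesssim\sum_{k\ge0}\sum_{J\in\Sp_k}\omega_J\nu_J\chi_J\qquad\text{a.e.\ on }I.
\end{equation}

Let $h=\sum_J\nu_J\chi_J$, where $J$ runs over disjoint subcubes of $I$ with union $E$. By \eqref{w1}, \eqref{w2} and H\"older's inequality,
\begin{align*}
\int(hv)^q&\lesssim\sum_Ju_J^q|J|\le\int_Eu^q\lesssim\Big(\frac{|E|}{|I|}\Big)^{1/\kappa'}u_I^q|I|,\\
\int(h/u)^r&\lesssim\sum_Jv_J^{-r}|J|\le\int_Ev^{-r}\lesssim\Big(\frac{|E|}{|I|}\Big)^{1/\kappa'}v_I^{-r}|I|.
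\end{align*}
So, with $\theta=1/(\kappa'\max(q,r))$,
\[
\|hv\|_{q,I}\|u^{-1}\|_{r,I}+\|v\|_{q,I}\|h/u\|_{r,I}\lesssim(|E|/|I|)^\theta.
\]
In \eqref{pt} use $\omega_J\le\omega_n^*+(\omega_J-\omega_n^*)_+$. Apply the last estimate to each generation $\Sp_k$ for the first term, and to single cubes for the second. This gives
\[
\tom_I\lesssim\omega_n^*+\sum_{J\subseteq I}(|J|/|I|)^\theta(\omega_J-\omega_n^*)_+ .
\]
Now sum over at most $n$ cubes $I$. Since $\sum_{I\supseteq J}(|J|/|I|)^\theta\lesssim1$, the lemma follows from \eqref{Om}.
\end{proof}

The hypothesis $Q\ge2$ enters the proof of Theorem \ref{thm1} only through the next result. We average over chains, as in the usual proof of the Poincar\'e inequality on a group, but discard the chains that meet a cube on which $\nu$ is large.

\begin{proposition}\label{growth}
Let $Q\ge2$. There is an integer $N_0\ge2$, independent of $b$, such that for all $n\ge1$,
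\begin{equation}\label{gr}
\Omega(N_0n)\ge2\Omega(n)\qquad\text{and}\qquad n\omega_n^*\le\Omega(n)\le N_0\,n\omega_n^*.
\end{equation}
\end{proposition}

\begin{proof}
Let $m\ge2$ be an integer. The implicit constants in this proof do not depend on $m$. Fix $I\in\D$ and put $\rho=2C_1\ell(I)$ and $t=\rho/m$.

\emph{Step 1: chains.} Partition $B(0,\rho)$ into finitely many Borel sets of diameter at most $t$. For each set, choose a geodesic from $0$ to one of its points and divide it into $m$ equal parts. For $z$ in this set, let $\gamma_0(z)=0,\gamma_1(z),\dots,\gamma_{m-1}(z)$ be the initial points of these parts, and let $\gamma_m(z)=z$. For $x,y\in I$ put $x_i=x\gamma_i(x^{-1}y)$. Then
\[
x_0=x,\qquad x_m=y,\qquad x_i\in3B_I,\qquad d(x_i,x_{i+1})\le2t.
\]
Substitute $y=xz$ and use the right invariance of Haar measure. For every Borel function $G\ge0$ we get
\begin{equation}\label{chain}
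\iint_{I\times I}\sum_{i=0}^mG(x_i)\,dx\,dy\le\sum_{i=0}^m\int_{B(0,\rho)}\int_\G G(x\gamma_i(z))\,dx\,dz\lesssim m|I|\int_\G G.
\end{equation}

Let $\mathscr N(I)$ be the set of cubes $J\in\D$ with $\ell(J)\le3C_0t$ that contain a ball $B(\xi,3t)$ with $\xi\in3B_I$. Every such ball lies in a member of $\mathscr N(I)$. The members of $\mathscr N(I)$ satisfy $\ell(J)\approx\ell(I)/m$, have bounded overlap, and lie in a fixed dilate of $B_I$. Thus $\#\mathscr N(I)\le C_2m^Q$ for a fixed integer $C_2$. A given $J$ belongs to $\mathscr N(I)$ for only boundedly many $I$, since these have side length comparable to $m\ell(J)$ and lie within distance $Cm\ell(J)$ of $J$.

\emph{Step 2: chains that meet a heavy cube.} Fix $\sigma\in(1/\kappa,1)$. Call $J\in\mathscr N(I)$ heavy if $\nu_J>m^\sigma\nu_I$, and light otherwise. By \eqref{w2}, the union $Z$ of the heavy cubes satisfies
\[
|Z|\le(m^\sigma\nu_I)^{-\kappa}\sum_{J\in\mathscr N(I)}\int_J\nu^\kappa\lesssim m^{-\sigma\kappa}|I|.
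\]
Let $\mathcal E$ be the set of $(x,y)\in I\times I$ for which some $x_i$ lies in $Z$. Taking $G=\chi_Z$ in \eqref{chain} gives $|\mathcal E|\lesssim m^{1-\sigma\kappa}|I|^2$. By H\"older's inequality and \eqref{kap},
\begin{equation}\label{heavy}
\frac1{|I|^2}\iint_{\mathcal E}|b(x)-b(y)|\,dx\,dy\lesssim m^{(1-\sigma\kappa)/\kappa'}\nu_I\tom_I.
\end{equation}

\emph{Step 3: the remaining chains.} Let $(x,y)\in(I\times I)\setminus\mathcal E$, and choose $J_i\in\mathscr N(I)$ containing $B(x_i,3t)$. These cubes are light. Both $J_i$ and $J_{i+1}$ contain $B(x_{i+1},t)$, so
\[
|b_{J_i}-b_{J_{i+1}}|\lesssim\omega_{J_i}\nu_{J_i}+\omega_{J_{i+1}}\nu_{J_{i+1}}.
\]
Telescoping gives $|b(x)-b(y)|\lesssim\sum_{i=0}^mG(x_i)$, where
\[
G=\sum_{J\text{ light}}\big(|b-b_J|+\omega_J\nu_J\big)\chi_J .
\]
We have $\int G=2\sum_{J\text{ light}}\omega_J\nu_J|J|\lesssim m^{\sigma-Q}\nu_I|I|\sum_{J\in\mathscr N(I)}\omega_J$. So \eqref{chain} yields
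\begin{equation}\label{light}
\frac1{|I|^2}\iint_{(I\times I)\setminus\mathcal E}|b(x)-b(y)|\,dx\,dy\lesssim m^{1+\sigma-Q}\nu_I\sum_{J\in\mathscr N(I)}\omega_J.
\end{equation}

\emph{Step 4: conclusion.} The left sides of \eqref{heavy} and \eqref{light} add up to at least $\omega_I\nu_I$. Both exponents of $m$ are negative, because $1/\kappa<\sigma<1$ and $Q\ge2$. Hence, for some $\eta>0$,
\[
\omega_I\lesssim m^{-\eta}\Big(\tom_I+\sum_{J\in\mathscr N(I)}\omega_J\Big).
\]
Sum over at most $n$ cubes $I$. By Step 1 and Lemma \ref{JN},
\[
\Omega(n)\le Cm^{-\eta}\,\Omega(C_2m^Qn).
\]
Choose $m$ with $Cm^{-\eta}\le1/2$ and put $N_0=C_2m^Q$. This proves the first part of \eqref{gr}. The second follows, since $\Omega(n)\le\Omega(N_0n)-\Omega(n)\le N_0n\omega_n^*$.
\end{proof}

\section{Approximation numbers of the Riesz transform commutator and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{S4}

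We first prove an averaged upper bound and an averaged lower bound. For $f,g\in C_0^\infty(\G)$ put
\[
\mathcal B_I(f,g)=|I|\big(\|f\|_{1,I}\|(b-b_I)g\|_{1,I}+\|(b-b_I)f\|_{1,I}\|g\|_{1,I}\big).
\]

\begin{lemma}\label{carl}
Let $\F\subset\D$ be finite, and suppose that $\sum_{I\in\F,\,I\subseteq P}\tom_I|I|\le\eps|P|$ for all $P\in\F$. Then
\[
\sum_{I\in\F}\mathcal B_I(f,g)\lesssim\eps\|fu\|_p\|g/v\|_{p'}.
\]
\end{lemma}

\begin{proof}
We may assume that $\F$ lies in one system. H\"older's inequality gives $\mathcal B_I(f,g)\le\tom_I|I|\beta_I$, where $\beta_I=\|fu\|_{r',I}\|g/v\|_{q',I}$. For $s>0$, apply the hypothesis to the maximal cubes of $\F$ with $\beta_I>s$. This gives
\[
\sum_{I\in\F:\,\beta_I>s}\tom_I|I|\le\eps\,\big|\{\max_{I\in\F}\beta_I\chi_I>s\}\big|.
\]
Integrating in $s$, we obtain $\sum_I\tom_I|I|\beta_I\lesssim\eps\int\M_{r'}(fu)\,\M_{q'}(g/v)$. Since $r'<p$ and $q'<p'$, the maximal theorem completes the proof.
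\end{proof}

The next lemma is a sparse bound in which the sparse cubes are selected from a prescribed family.

\begin{lemma}\label{small}
Let $\F\subset\D$ and suppose that $\tom_I\le\eps$ for all $I\in\F$. Then
\[
\sum_{I\in\F}|\Lambda_I(f,g)|\lesssim\eps\|fu\|_p\|g/v\|_{p'}.
\]
\end{lemma}

\begin{proof}
We may assume that $\F$ is finite and lies in one system. Put
\[
\alpha_I(h)^2=\frac1{|I|}\iint_{W_I}\big(|\pr h{\psi_{z,t}}|^2+|\pr h{\zeta_{z,t}}|^2\big)\dzt,\qquad
Sh=\Big(\sum_{I\in\F}\alpha_I(h)^2\chi_I\Big)^{1/2}.
\]
By \eqref{WI}, $\alpha_I(h)$ depends only on $h\chi_I$. By \eqref{sq}, $S$ is bounded on $L^2$. Suppose that $h$ is supported in a cube $J$ of the system and has integral zero. Outside $J$, only the cubes $I\supsetneq J$ contribute to $Sh$. For these, the Lipschitz bounds on $\psi$ and $\zeta$ give $|I|\alpha_I(h)\lesssim\|h\|_1\ell(J)/\ell(I)$. Hence $\int_{\G\setminus J}Sh\lesssim\|h\|_1$. The dyadic Calder\'on--Zygmund decomposition now shows that $S$ is of weak type $(1,1)$, uniformly in $\F$.

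Fix $P\in\F$ and put $f_1=f\chi_P$, $f_2=(b-b_P)f\chi_P$, and similarly $g_1,g_2$. Let $E$ be the set of points of $P$ where $Sh>C\|h\|_{1,P}$ for at least one $h\in\{f_1,f_2,g_1,g_2\}$. We fix $C$ so large that $|E|\le|P|/4$. Call the maximal cubes $J\in\F$ with $J\subseteq P$ and $|J\cap E|>|J|/2$ the successors of $P$. Their total measure is at most $|P|/2$.

Let $\F(P)$ consist of the cubes $I\in\F$, $I\subseteq P$, that lie in no successor. They satisfy $|I|\le2|I\setminus E|$. Replace $b$ by $b-b_P$ in \eqref{LI} and apply the Cauchy--Schwarz inequality twice:
\begin{align*}
\sum_{I\in\F(P)}|\Lambda_I(f,g)|&\le\sum_{I\in\F(P)}|I|\big(\alpha_I(f_1)\alpha_I(g_2)+\alpha_I(f_2)\alpha_I(g_1)\big)\\
&\le2\int_{P\setminus E}\big(Sf_1\,Sg_2+Sf_2\,Sg_1\big)\lesssim\mathcal B_P(f,g).
\end{align*}

Let $\Sp\subset\F$ consist of the maximal cubes of $\F$, their successors, the successors of these, and so on. The families $\F(P)$, $P\in\Sp$, partition $\F$. Also $\sum_{I\in\Sp,\,I\subseteq P}\tom_I|I|\le2\eps|P|$ for $P\in\Sp$. It remains to apply Lemma \ref{carl} to $\Sp$.
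\end{proof}

\begin{proposition}\label{upper}
If $\omega_1^*<\infty$, then $T=[b,R_j]:L^p_\mu\to L^p_\lambda$ is bounded, and $a_n(T)\lesssim\Omega(n)/n$ for all $n\ge1$.
\end{proposition}

\begin{proof}
We may assume that $b$ is not constant. Put $\eps=\tOm(n)/n>0$ and $\F=\{I:\tom_I>\eps\}$. By the definition of $\tOm$,
\begin{equation}\label{bad}
\#\F<n,\qquad\sum_{I\in\F}\tom_I\le n\eps.
\end{equation}
By Lemmas \ref{small} and \ref{JN}, the form $\sum_{I\notin\F}\Lambda_I$ has norm $\lesssim\eps\lesssim\Omega(n)/n$. For $n=1$ the family $\F$ is empty, so $T$ is bounded and $\|T\|\lesssim\Omega(1)$.

The kernel of $\Lambda_I$ is $(b(x)-b(y))H_I(x,y)$, where
\[
H_I(x,y)=\iint_{W_I}\zeta_{z,t}(x)\psi_{z,t}(y)\dzt
\]
vanishes outside $I\times I$. By \eqref{WI} and a change of variables, the functions $|I|H_I(z_I\delta_{\ell(I)}x,z_I\delta_{\ell(I)}y)$ vanish outside $B(0,C_1)\times B(0,C_1)$, and each of their derivatives in exponential coordinates is bounded uniformly in $I$. Expand them in Fourier series on a fixed larger box, and list the frequencies in order of increasing length. This gives
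\[
H_I(x,y)=\frac1{|I|}\sum_{m\ge1}c_{I,m}\,e_{I,m}(x)\,e'_{I,m}(y),
\]
with $|e_{I,m}|=|e'_{I,m}|=\chi_I$ and $|c_{I,m}|\lesssim m^{-4}$. Writing $b(x)-b(y)=(b(x)-b_I)-(b(y)-b_I)$, we obtain $\Lambda_I=\sum_m\Lambda_{I,m}$, where
\[
|\Lambda_{I,m}(f,g)|\lesssim m^{-4}\mathcal B_I(f,g)
\]
and $\Lambda_{I,m}$ is the form of a bounded operator of rank at most $2$.

For $I\in\F$ let $\Gamma_I=|I|^{-1}\sum_{J\in\F,\,J\subseteq I}\tom_J|J|$. Since $\sum_{I\supseteq J}|J|/|I|\le2$, \eqref{bad} gives $\sum_{I\in\F}\Gamma_I\le2n\eps$. Hence there are at most $\sum_m2n/m^2\le4n$ pairs $(I,m)$ with $\Gamma_I>m^2\eps$. The corresponding forms $\Lambda_{I,m}$ add up to an operator of rank at most $8n$.

For fixed $m$, the remaining family $\{I\in\F:\Gamma_I\le m^2\eps\}$ satisfies the hypothesis of Lemma \ref{carl} with $m^2\eps$ in place of $\eps$. So the sum of all the remaining forms has norm $\lesssim\sum_mm^{-4}m^2\eps\lesssim\eps$. We have proved that
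\[
a_{8n+1}(T)\lesssim\Omega(n)/n.
\]
For $k\ge9$, take $n=\lfloor(k-1)/8\rfloor\ge k/16$ to get $a_k(T)\lesssim\Omega(k)/k$. For $k\le8$, use $a_k(T)\le\|T\|\lesssim\Omega(1)$.
\end{proof}

\begin{proposition}\label{lower}
If $T=[b,R_j]:L^p_\mu\to L^p_\lambda$ is bounded, then $n\omega_n^*\lesssim\sum_{k=1}^na_k(T)$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $0<\eps<\omega_n^*$. Then there are $n$ cubes with $\omega_I>\eps$.

\emph{Step 1: a sparse subfamily.} A fixed proportion of these cubes lies in a single system, where they form a finite forest under inclusion. In a finite forest there are fewer vertices with two or more children than leaves. So the set $\Sp$ of vertices with at most one child has cardinality $N$ with $n\lesssim N\le n$. For $I\in\Sp$, let $E_I$ be $I$ with its child in the forest removed, if it has one. The sets $E_I$ are pairwise disjoint, and $|E_I|\ge|I|/2$.

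\emph{Step 2: test functions.} We use the median method of \cite{LOR2}. Let $I\in\Sp$, and let $\widetilde B_I$ be the companion of $B_I$ from Lemma \ref{comp}. We have $\int_I|b-b_I|\le2\int_I|b-c|$ for every $c\in\mathbb C$. Hence there are $\beta\in\{\pm\operatorname{Re}b,\pm\operatorname{Im}b\}$ and a median $m$ of $\beta$ on $\widetilde B_I$ such that $\int_I(\beta-m)_+\ge\frac18\int_I|b-b_I|$. Put
\[
Y_I=\{y\in\widetilde B_I:\beta(y)\le m\},\qquad Z_I=\{x\in I:\beta(x)\ge m\}.
\]
Then $|Y_I|\ge|\widetilde B_I|/2$. Since $K_j$ is real, \eqref{off} and Lemma \ref{comp} give
\begin{equation}\label{test}
|\pr{T\chi_{Y_I}}{\chi_{Z_I}}|\ge\int_{Z_I}\int_{Y_I}(\beta(x)-\beta(y))|K_j(y^{-1}x)|\,dy\,dx\gtrsim\omega_I\,\nu(I).
\end{equation}
Choose $\theta_I\in\mathbb C$ with $|\theta_I|=1$ and $\theta_I\pr{T\chi_{Y_I}}{\chi_{Z_I}}>0$.

\emph{Step 3: a matrix.} Define $U:\ell^p(\Sp)\to L^p_\mu$ and $V:L^p_\lambda\to\ell^p(\Sp)$ by
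\[
Uc=\sum_{I\in\Sp}\frac{c_I}{u_I|I|^{1/p}}\chi_{Y_I},\qquad (Vh)_I=\frac{\theta_Iv_I}{|I|^{1/p'}}\int_{Z_I}h.
\]
By H\"older's inequality and \eqref{w1}, $|(Vh)_I|\lesssim|I|^{1/p}\inf_I\M_{r'}(hv)$. Therefore
\[
\|Vh\|_{\ell^p}^p\lesssim\sum_{I\in\Sp}\int_{E_I}\M_{r'}(hv)^p\lesssim\|hv\|_p^p .
\]
As $Y_I\subset2AB_I$, the transpose of $U$ likewise satisfies $|(U^*g)_I|\lesssim|I|^{1/p'}\inf_I\M_{q'}(g/u)$. Thus $\|U\|,\|V\|\lesssim1$. The $N\times N$ matrix $M=VTU$, acting on $\ell^p(\Sp)$, therefore has $a_k(M)\lesssim a_k(T)$. By \eqref{test} and \eqref{w2}, its diagonal entries are $\gtrsim\eps$. Hence $n\eps\lesssim\operatorname{tr}M$.

\emph{Step 4: the trace.} We finish with a standard estimate. Every matrix $F$ satisfies $|\operatorname{tr}F|\le\|F\|\operatorname{rank}F$, since its eigenvalues are bounded by its norm. Choose matrices $M_i$, $i\ge0$, of rank less than $2^i$ with $\|M-M_i\|\le2a_{2^i}(M)$. Then $M_0=0$, and $M_i=M$ when $2^i>N$. So
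\[
|\operatorname{tr}M|\le\sum_{2^i\le N}|\operatorname{tr}(M_{i+1}-M_i)|\le12\sum_{2^i\le N}2^ia_{2^i}(M)\le24\sum_{k=1}^Na_k(M).
\]
Thus $n\eps\lesssim\sum_{k\le n}a_k(T)$. Now let $\eps\uparrow\omega_n^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Each $\omega_I$ is finite, so the numbers $\omega_n^*$ are either all finite or all infinite. By Propositions \ref{upper} and \ref{lower}, they are finite exactly when $T=[b,R_j]$ is bounded. We may therefore assume this.

Proposition \ref{upper} and \eqref{gr} give $a_n(T)\lesssim\omega_n^*$ for all $n$. In particular, $\sum_{k\le n}a_k(T)\lesssim\Omega(n)$.

For the reverse inequality we use an absorption argument, in the spirit of the bootstrap in \cite{H3}. Let $N=N_0^in$ with $i\ge1$. By \eqref{gr} and Proposition \ref{lower},
\[
\Omega(N)\lesssim N\omega_N^*\lesssim\sum_{k\le n}a_k(T)+Na_n(T)\lesssim2^{-i}\Omega(N)+Na_n(T),
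\]
with constants independent of $i$. Fix $i$, independently of $b$ and $n$, so large that the first term on the right can be absorbed. Then $n\omega_n^*\le\Omega(N)\lesssim na_n(T)$.
\end{proof}

Theorem \ref{thm2} needs in addition the following description of the unweighted oscillations. It is proved in the appendix.

\begin{theorem}\label{thmK}
If $Q\ge2$, then $\omega_n^*(b,1)\approx\mathcal K_n(b)$, uniformly in $b\in L^1_{loc}(\G)$ and $n\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\mu=\lambda=w$ in Theorem \ref{thm1}, so that $\nu=1$, and apply Theorem \ref{thmK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Compact operators on $L^p_w$ are norm limits of operators of finite rank. So $\lim_na_n(b)$ is the distance from $[b,R_j]$ to the compact operators. On the other hand, $\lim_n\mathcal K_n(b)$ is the distance from $b$ to $C_0^\infty$ in $\BMO$.

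(ii) The sequence $n^{1/Q}\mathcal K_n(b)$ is non-decreasing. This gives the first assertion and the first equivalence. Theorem \ref{thm1} and Lemma \ref{sob} below give $n^{1/Q}a_n(b)\lesssim\|\nabla b\|_Q$. Conversely, suppose that $s=\sup_nn^{1/Q}a_n(b)$ is finite. If $s=0$, then $b$ is constant. Otherwise, Theorem \ref{thm2} provides $\phi_n\in C_0^\infty$ with $\|b-\phi_n\|_{\BMO}\to0$ and $\|\nabla\phi_n\|_Q\lesssim s$. Then $\nabla\phi_n\to\nabla b$ as distributions, and so $\|\nabla b\|_Q\lesssim s$.

(iii) Put $s(0)=0$ and $s(n)=\inf_{k\ge1}(k+n)\sigma_k^Q$ for $n\ge1$. This sequence is concave and non-decreasing, and $n\sigma_n^Q\le s(n)\le2n\sigma_n^Q$. Hence $s(n)=\sum_{k\le n}c_k^Q$ with $c_1\ge c_2\ge\dots\ge0$. Choose a non-zero $\beta\in C_0^\infty(B(0,1))$ and disjoint balls $B(z_k,3)$, and put $b(x)=\sum_kc_k\beta(z_k^{-1}x)$. Taking for $\phi$ the sum of the first $n$ terms gives
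\[
\mathcal K_n(b)\lesssim c_{n+1}+(s(n)/n)^{1/Q}\lesssim\sigma_n.
\]
For an arbitrary $\phi\in C_0^\infty$, \eqref{poin} on $B(z_k,1)$ gives
\[
c_k\lesssim\|b-\phi\|_{\BMO}+\|\nabla\phi\|_{L^Q(B(z_k,3))}.
\]
Averaging the $Q$-th powers over $k\le n$ yields $\sigma_n\lesssim\mathcal K_n(b)$.
\end{proof}

\begin{remark}
Corollary \ref{cor}(ii) does not extend to arbitrary pairs of weights. Let $D$ be the unit disc in $\G=\mathbb R^2$, let $\rho(x)=\min(1,\operatorname{dist}(x,\partial D))$, and let $1/2<\alpha<1$. Take $p=2$ and the $A_2$ weights $\lambda=\rho^\alpha$ and $\mu=\rho^{-\alpha}$, so that $\nu=\rho^{-\alpha}$. If $x\in D$ and $y\notin D$, then $\rho(x),\rho(y)\le|x-y|$. So the squared Hilbert--Schmidt norm of $[\chi_D,R_j]:L^2_\mu\to L^2_\lambda$ is at most a constant times
\[
\int_D\int_{|y-x|\ge\rho(x)}|x-y|^{2\alpha-4}\,dy\,dx=C_\alpha\int_D\rho(x)^{2\alpha-2}\,dx<\infty .
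\]
Thus a non-constant symbol can have $a_n=o(n^{-1/Q})$. In particular, the rigidity statement in \cite[Theorem C(ii)]{LLSW} needs a further hypothesis on the weights or on the symbol.

The same weights bear on the estimate $a_n\lesssim n^{-1/Q}\|\nabla b/\nu\|_Q$, which is left open for general weights after Theorem D of \cite{LLSW}. If $b_\eps$ is $\chi_D$ mollified at a small scale $\eps$, then $\|\nabla b_\eps/\nu\|_2^2\lesssim\eps^{2\alpha-1}\to0$, whereas $\omega_1^*(b_\eps,\nu)\gtrsim1$. So that estimate fails in general. By Theorem \ref{thm1} and Lemma \ref{sob}, it does hold whenever $\nu$ satisfies a reverse H\"older inequality of some order $s>Q'$.
\end{remark}

\section{Appendix: characterisation of $\mathcal K_n(b)$ by mean oscillations}

We now prove Theorem \ref{thmK}. One inequality follows from the next lemma, which is known for $\nu=1$ (see \cite{CST,Fr,LXY,H1}). For the other we construct an explicit approximant to $b$.

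\begin{lemma}\label{sob}
Let $Q\ge2$ and let $\nu$ be as in Section \ref{S2}. Suppose that $\|\nu\|_{s,B}\le C_\nu\nu_B$ for some $s>Q'$ and all balls $B$. If $h\in L^1_{loc}$ and $\nabla h/\nu\in L^Q$, then
\[
\omega_n^*(h,\nu)\lesssim n^{-1/Q}\|\nabla h/\nu\|_Q,
\]
with a constant that also depends on $s$ and $C_\nu$.
\end{lemma}

\begin{proof}
Put $G=\M_{s'}(|\nabla h|/\nu)$. As $s'<Q$, we have $\|G\|_Q\lesssim\|\nabla h/\nu\|_Q$. By \eqref{poin} and H\"older's inequality, $\omega_I(h,\nu)\le C\ell(I)\inf_IG$. Hence, for $\eps>0$,
\[
\#\{I:\omega_I(h,\nu)>\eps\}\le\int_\G\ \sum_{I\ni x,\ C\ell(I)G(x)>\eps}\frac1{|I|}\,dx\lesssim\eps^{-Q}\int_\G G^Q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
{\bf Lower bound for $\mathcal K_n(b)$:} For $\phi\in C_0^\infty$ we have $\omega_I(b,1)\le C\|b-\phi\|_{\BMO}+\omega_I(\phi,1)$. So Lemma \ref{sob} gives $\omega_n^*(b,1)\lesssim\mathcal K_n(b)$.

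{\bf Upper bound for $\mathcal K_n(b)$:} We may assume that $b$ is not constant and that $\omega_n^*=\omega_n^*(b,1)$ is finite. Use Section \ref{S3} with $p=2$ and $\mu=\lambda=1$, so that $\tom_I\ge\|b-b_I\|_{2,I}$. Put
\[
\eps=\tOm(n)/n,\qquad\F=\{I:\tom_I>\eps\},\qquad W=\bigcup_{I\in\F}W_I.
\]
Then $\#\F<n$, and $\eps\lesssim\omega_n^*$ by Lemma \ref{JN} and Proposition \ref{growth}. The set $W$ is relatively compact in $\G\times(0,\infty)$. Hence
\[
\phi=\iint_W\pr b{\psi_{z,t}}\psi_{z,t}\dzt
\]
belongs to $C_0^\infty(\G)$. It suffices to prove that
\begin{align}
\|\nabla\phi\|_Q&\lesssim n^{1/Q}\eps,\label{A1}\\
\|b-\phi\|_{\BMO}&\lesssim\eps.\label{A2}
\end{align}

If $(z,t)\notin W$, then $B(z,t)$ lies in a cube $I\notin\F$ of comparable measure. The quantities $\pr b{\psi_{z,t}}$ and $\nabla P_tb(z)$ involve only the values of $b$ on $B(z,t)$, and they are unchanged when $b_I$ is subtracted from $b$. Therefore
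\begin{equation}\label{good}
|\pr b{\psi_{z,t}}|+t|\nabla P_tb(z)|\lesssim\eps\qquad\text{for }(z,t)\notin W.
\end{equation}

\medskip
{\it Proof of \eqref{A1}:} By \eqref{WI}, $\nabla\phi(x)=0$ unless $x$ lies in a cube of $\F$. For such an $x$ put
\[
\tau=\tau(x)=\frac1{2C_0}\min\{\ell(I):x\in I\in\F\}.
\]
Again by \eqref{WI}, every $(z,t)\in W$ with $x\in B(z,t)$ has $t\ge2\tau$. In particular, $(x,\tau)\notin W$. Choose $t_1>\tau$ with $W\subset\G\times(0,t_1)$. Then \eqref{cal} gives
\[
\nabla\phi(x)=\nabla P_\tau b(x)-\nabla P_{t_1}b(x)-\iint_{\substack{(z,t)\notin W\\ \tau<t<t_1}}\pr b{\psi_{z,t}}\nabla\psi_{z,t}(x)\dzt,
\]
where $\tau$ is held fixed in the differentiation. The right side involves only points outside $W$, so \eqref{good} applies to every term. Since $\int|\nabla\psi_{z,t}(x)|\,dz\lesssim1/t$, we get $|\nabla\phi(x)|\lesssim\eps/\tau(x)$. Thus
\[
|\nabla\phi|^Q\lesssim\eps^Q\sum_{I\in\F}\frac{\chi_I}{|I|},
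\]
and integration gives \eqref{A1}.

\medskip
{\it Proof of \eqref{A2}:} Let $B$ be a ball of radius $\rho$. By duality it is enough to show that $|\pr{b-\phi}h|\lesssim\eps|B|$ whenever $|h|\le\chi_B$ and $\int h=0$. We have $\pr{P_tb}h\to\pr bh$ as $t\to0$. By \eqref{good}, $\pr{P_tb}h\to0$ as $t\to\infty$. So \eqref{cal} gives
\[
|\pr{b-\phi}h|\le\iint_{(z,t)\notin W}|\pr b{\psi_{z,t}}|\,|\pr h{\psi_{z,t}}|\dzt.
\]
For $t\ge\rho$, the cancellation of $h$ gives $\int|\pr h{\psi_{z,t}}|\,dz\lesssim|B|\rho/t$. By \eqref{good}, this range of $t$ contributes at most $C\eps|B|$.

For $t<\rho$, only $z\in2B$ contributes. Such a point $(z,t)\notin W$ lies in $W_I$ for a cube $I\notin\F$ that meets $2B$ and has $\ell(I)\le C_0\rho$. Let $P$ run over the maximal cubes with these three properties, in each system. Then $\sum_P|P|\lesssim|B|$. By \eqref{WI} and \eqref{sq},
\begin{align*}
\iint_{(2B\times(0,\rho))\setminus W}|\pr b{\psi_{z,t}}|^2\dzt
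&\le\sum_P\sum_{I\subseteq P}\iint_{W_I}|\pr{(b-b_P)\chi_P}{\psi_{z,t}}|^2\dzt\\
&\lesssim\sum_P\int_P|b-b_P|^2\lesssim\eps^2|B|.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{sq} for $h$, the range $t<\rho$ also contributes at most $C\eps|B|$. This proves \eqref{A2}, and with it Theorem \ref{thmK}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDLW} P. Chen, X. T. Duong, J. Li and Q. Wu, Compactness of Riesz transform commutator on stratified Lie groups, arXiv:1806.07153.

\bibitem{CLLV} P. Chen, M. Lacey, J. Li and M. N. Vempati, Compactness of the Bloom sparse operators and applications, arXiv:2204.11990.

\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, \textit{Ann. of Math. (2)}, {\bf103} (1976), 611--635.

\bibitem{CST} A. Connes, D. Sullivan and N. Teleman, Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes, \textit{Topology}, {\bf33} (1994), 663--681.

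\bibitem{DLLW} X. T. Duong, H.-Q. Li, J. Li and B. D. Wick, Lower bound of Riesz transform kernels and commutator theorems on stratified nilpotent Lie groups, \textit{J. Math. Pures Appl.}, {\bf124} (2019), 273--299.

\bibitem{DLLWW} X. T. Duong, H.-Q. Li, J. Li, B. D. Wick and Q. Wu, Lower bound of Riesz transform kernels revisited and commutators on stratified Lie groups, arXiv:1803.01301.

\bibitem{FS} G. B. Folland and E. M. Stein, Hardy Spaces on Homogeneous Groups, Princeton University Press, 1982.

\bibitem{Fr} R. L. Frank, A characterization of $\dot W^{1,p}(\mathbb R^d)$, \textit{Pure Appl. Funct. Anal.}, {\bf9} (2024), 53--68.

\bibitem{Hu} A. Hulanicki, A functional calculus for Rockland operators on nilpotent Lie groups, \textit{Studia Math.}, {\bf78} (1984), 253--266.

\bibitem{H1} T. Hyt\"onen, Schatten properties of commutators on metric spaces, arXiv:2411.02613.

\bibitem{H2} T. Hyt\"onen, $A_\infty$-invariance of oscillatory norms, and Schatten characterisations of commutators, arXiv:2604.22474.

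\bibitem{H3} T. Hyt\"onen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, \textit{Colloq. Math.}, {\bf126} (2012), 1--33.

\bibitem{HOS} T. Hyt\"onen, T. Oikari and J. Sinko, Fractional Bloom boundedness and compactness of commutators, arXiv:2207.01385.

\bibitem{JW} S. Janson and T. H. Wolff, Schatten classes and commutators of singular integral operators, \textit{Ark. Mat.}, {\bf20} (1982), 301--310.

\bibitem{J} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, \textit{Duke Math. J.}, {\bf53} (1986), 503--523.

\bibitem{LL} M. Lacey and J. Li, Compactness of commutator of Riesz transforms in the two weight setting, arXiv:2010.15451.

\bibitem{LLWW} M. Lacey, J. Li, B. D. Wick and L. Wu, Schatten classes and commutators in the two weight setting, II. Riesz transforms, arXiv:2404.00329.

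\bibitem{LOR1} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, On pointwise and weighted estimates for commutators of Calder\'on--Zygmund operators, \textit{Adv. Math.}, {\bf319} (2017), 153--181.

\bibitem{LOR2} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, Commutators of singular integrals revisited, \textit{Bull. Lond. Math. Soc.}, {\bf51} (2019), 107--119.

\bibitem{LLSW} J. Li, C.-W. Liang, C.-Y. Shen and B. D. Wick, Commutators with two matrix weights, arXiv:2609.17054.

\bibitem{LXY} J. Li, X. Xiong and F. Yang, Schatten properties of Calder\'on--Zygmund singular integral commutator on stratified Lie groups, arXiv:2403.11042.

\bibitem{Me} R. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, in: Hyperbolic Equations and Related Topics (Katata/Kyoto, 1984), Academic Press, 1986, 181--192.

\bibitem{RS} R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, \textit{J. Funct. Anal.}, {\bf86} (1989), 237--306.

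\bibitem{U} A. Uchiyama, On the compactness of operators of Hankel type, \textit{T\^ohoku Math. J.}, {\bf30} (1978), 163--171.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, Analysis and Geometry on Groups, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
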